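\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Quantum invariants at roots of unity and the unknot]{Quantum invariants of every simple Lie algebra fail to detect the unknot at almost all roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

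\begin{abstract}
We show that for every simple Lie algebra and every root of unity outside an explicit finite set, there is a non-trivial knot whose quantum invariants, in all colors at once, agree with those of the unknot to any prescribed order at that root of unity. It follows that, in every rank, the non-semisimple invariants of unrolled quantum groups of large odd order do not detect the unknot. The proof combines the Rosso--Jones formula with a convexity argument.
\end{abstract}
\maketitle

\section{Introduction}

A basic question about any quantum knot invariant is whether it distinguishes every non-trivial knot from the unknot. We study this question for the values and the derivatives of quantum invariants at roots of unity.

Let $\g$ be a complex simple Lie algebra with weight lattice $P$ and Weyl group $W$. Let $\rho$ be half the sum of the positive roots, and normalize the inner product so that short roots have squared length $2$. We write $V_{\lambda}$ for the simple $U_{q}(\g)$-module with dominant highest weight $\lambda$, on which the twist acts by $q^{(\lambda,\lambda+2\rho)}$. For $V=V_{\lambda}$, a $0$-framed knot $K$ cut open to a long knot acts on $V$ by a scalar $Q^{V}(K)\in\Z[q^{\pm1}]$ \cite{le}. This is the \emph{quantum $V$-invariant}. It is multiplicative under connected sum, and equals $1$ for the unknot $U$.

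Bigelow \cite{big} proposed to look for knots with trivial invariants in the kernels of braid group representations. Ito \cite{ito} proved that this works whenever there is a kernel: if the representation of $B_{n}$ on $V^{\otimes n}$ is not faithful, then infinitely many hyperbolic knots share the $V$-invariant of any given knot. The difficulty is to find a kernel. The first candidate, the Burau representation of $B_{4}$, is faithful according to Bharathram, Birman and Brendle \cite{bbb}.

When $q$ is a root of unity and $V$ is small, a power of the $R$-matrix is the identity. Then Ito's method applies, as do Przytycki's $t_{k}$-moves \cite{prz}. For large $V$ the specialized $R$-matrix has Jordan blocks in general, and this source of kernel elements disappears. This non-semisimple range contains Kashaev's invariants \cite{kas,mm}, the invariants of Akutsu, Deguchi and Ohtsuki \cite{ado}, and their higher rank versions \cite{gp}, which bound the Seifert genus \cite{lv}.

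In this paper we treat all modules at once, without using a kernel. Call a root of unity $\zeta$ \emph{admissible} for $\g$ if the order $d$ of $\zeta^{2}$ satisfies
\[ \varphi(d)>2(\rho,\rho), \]
where $\varphi$ is Euler's function. For each $\g$, all but finitely many roots of unity are admissible. For $\mathfrak{sl}_{N}$ the condition is $\varphi(d)>N(N^{2}-1)/6$.

\begin{theorem}
\label{theorem:main}
Let $\g_{1},\ldots,\g_{m}$ be simple Lie algebras, and let $\zeta_{j}$ be admissible for $\g_{j}$. For every $n>0$ there is a non-trivial knot $K$ such that
\[ Q^{V}(K)\equiv 1 \mod (q-\zeta_{j})^{n} \]
for every $j$ and every simple $U_{q}(\g_{j})$-module $V=V_{\lambda}$.
\end{theorem}

The Lie algebras need not be distinct, and $K$ does not depend on $V$. We obtain an unconditional counterpart of \cite[Corollary 2]{ito}, in which equality is replaced by a congruence.

\begin{corollary}
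\label{cor:congruence}
Let $\Pi(q)$ be a product of cyclotomic polynomials, with repetitions allowed, whose roots are admissible for each of $\g_{1},\ldots,\g_{m}$. For every knot $K$ there are mutually distinct knots $K_{1},K_{2},\ldots$ such that $Q^{V}(K_{i})\equiv Q^{V}(K) \bmod \Pi(q)$ for all $i$, all $j$ and all simple $U_{q}(\g_{j})$-modules $V=V_{\lambda}$.
\end{corollary}

Let $\ell$ be odd, and prime to $3$ if $\g=G_{2}$. The unrolled quantum group of $\g$ at $q=e^{2\pi i/\ell}$ has a family of simple projective modules whose highest weight is a continuous parameter \cite{gp}. The scalar by which a $0$-framed long knot $K$ acts on them is a function $\mathrm{ADO}_{\g,\ell}(K)$ of $\operatorname{rank}\g$ variables \cite{lv}. For these invariants we obtain an equality.

\begin{corollary}
\label{cor:ado}
Let $(\g_{j},\ell_{j})$, $j=1,\ldots,m$, be pairs as above such that $e^{2\pi i/\ell_{j}}$ is admissible for $\g_{j}$. Then there is a non-trivial knot $K$ with $\mathrm{ADO}_{\g_{j},\ell_{j}}(K)=1$ for all $j$.
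\end{corollary}

These results do not settle the detection problem for generic $q$, and in particular not for the HOMFLY or Kauffman polynomial. They also leave out finitely many roots of unity for each $\g$. Our knots are satellites, whereas Ito's are hyperbolic.

To describe the proof we fix some notation. Given a root of unity $\zeta$, choose $\tau$ with $e^{\tau/2}=\zeta$, and work over $A=\C[[h]]$ with
\[ q^{c}=e^{c(\tau+h)/2}\qquad (c\in\Q). \]
Thus reduction modulo $h$ is specialization at $\zeta$. By an \emph{integral module} we mean a tensor product of Weyl modules over $A$, for Lusztig's integral form, and of their duals. It is free over $A$ and becomes semisimple over $\C((h))$. A $0$-framed long knot $K$ defines a natural endomorphism $z_{K}$ of each integral module, which acts on $V_{\lambda}$ by $Q^{V_{\lambda}}(K)$. For $G$ in the group ring $A[P]$ and $\nu\in P$, let $G(\nu)\in A$ be the image of $G$ under $e^{\beta}\mapsto q^{2(\beta,\nu)}$.

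Put $\h=P\otimes\C$ and $a(y)=\sum_{\sigma\in W}\sgn(\sigma)e^{(\sigma\rho,y)}$ for $y\in\h$. Define $f_{K}\colon P\to A$ to be the $W$-anti-invariant function such that
\[ f_{K}(\lambda+\rho)=a\big((\tau+h)(\lambda+\rho)\big)\,Q^{V_{\lambda}}(K) \]
for dominant $\lambda$. Up to a factor independent of $\lambda$ and $K$, this is the unnormalized invariant. For $\nu\in P$ define integers $m_{\nu}(w)$ by
\[ \sum_{w\in P}m_{\nu}(w)e^{(w,y)}=\frac{1}{a(y)}\sum_{\sigma\in W}\sgn(\sigma)e^{(\sigma\nu,y)}. \]
For coprime $p>0$ and $s$, let $K_{p,s}$ be the cable of $K$ with $p$ strands and slope $s/p$. We use the following known facts.

\begin{theorem}
\label{theorem:known}
\begin{enumerate}
\item \cite{lus,le}, \cite[Chapter 8]{jan} Framed tangles colored by integral modules define $A$-linear maps. The braiding is composed of the flip, the operator $q^{(\mu,\mu')}$ on vectors of weight $(\mu,\mu')$, and an ordered product over the positive roots $\alpha$ of sums
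\[ \sum_{n\geq0}c_{\alpha,n}\prod_{i=1}^{n}(q_{\alpha}^{i}-q_{\alpha}^{-i})\,F_{\alpha}^{(n)}\otimes E_{\alpha}^{(n)}. \]
Here $q_{\alpha}=q^{(\alpha,\alpha)/2}$, each $c_{\alpha,n}$ is a power of $q$ up to sign, and $E_{\alpha}^{(n)}$, $F_{\alpha}^{(n)}$ preserve integral modules.
\item \cite{le} For $R\in A[P]^{W}$ there is a natural endomorphism $\Omega_{R}$ of integral modules which acts on $V_{\lambda}$ by $R(\lambda+\rho)$. If $R$ is the character of a Weyl module, then $\Omega_{R}$ is given by a meridian, that is, by a partial quantum trace of the square of the braiding.
\item \cite{rj} For every knot $K$ and every $\nu\in P$,
\[ f_{K_{p,s}}(\nu)=q^{-ps(|\nu|^{2}-|\rho|^{2})}\sum_{w\in P}m_{\nu}(w)\,q^{ps|w|^{2}+2s(w,\rho)}f_{K}(\rho+pw). \]
\end{enumerate}
\end{theorem}

Rosso and Jones compute the trace of the torus braid on each multiplicity space of $V_{\lambda}^{\otimes p}$, so their formula holds for any companion $K$. To obtain the form (3), note that the Adams operation $\psi^{p}$ of the character of $V_{\nu-\rho}$, multiplied by the Weyl denominator, is $\sum_{w}m_{\nu}(w)\sum_{\sigma}\sgn(\sigma)e^{\sigma(\rho+pw)}$.

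The results above follow from Theorem \ref{theorem:known} (1) and the next theorem.

\begin{theorem}
\label{theorem:invisible}
If $\zeta$ is admissible for $\g$, there is a non-trivial knot $J$ such that $z_{J}\equiv1 \bmod h$ on every integral module.
\end{theorem}

The passage from order one to order $n$ uses a Brunnian link, as in the usual constructions of knots with trivial finite type invariants of bounded degree \cite{ohy}.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
We may assume $n\geq2$. Put $N=mn$ and take a non-trivial link $L=L_{0}\cup\cdots\cup L_{N}$ all of whose proper sublinks are trivial \cite{mil}. The components $L_{1},\ldots,L_{N}$ bound disjoint discs. Given knots $J_{1},\ldots,J_{N}$, tie the strands of $L_{0}$ which pass through the $i$-th disc into a $0$-framed parallel of $J_{i}$, and call the resulting knot $K(J_{1},\ldots,J_{N})$. Its exterior is obtained by gluing the exteriors of the $J_{i}$ to the exterior of $L$.

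If some $J_{i}$ is the unknot, we may delete $L_{i}$. What remains of $L$ is a trivial link, so $K(J_{1},\ldots,J_{N})$ is the unknot. If all the $J_{i}$ are non-trivial, the gluing tori are incompressible on both sides, because $L$ is non-split. Then the knot group contains the group of $J_{1}$, so $K(J_{1},\ldots,J_{N})$ is non-trivial.

For each $j$, take $n$ of the $J_{i}$ to be the knot given by Theorem \ref{theorem:invisible} for $(\g_{j},\zeta_{j})$, and put $K=K(J_{1},\ldots,J_{N})$. Fix $j$ and $V$. The strands through the $i$-th disc carry an integral module $X_{i}$. Inserting endomorphisms of the $X_{i}$ at the discs defines an $A$-multilinear map $\Theta$ with values in $\operatorname{End}_{A}(V)$, and $\Theta(z_{J_{1}},\ldots,z_{J_{N}})=Q^{V}(K)$. If we replace a non-empty set of the arguments by $1$, the value is $Q^{V}(U)=1$. Expanding by multilinearity, we get
\[ Q^{V}(K)-1=\Theta(z_{J_{1}}-1,\ldots,z_{J_{N}}-1). \]
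At least $n$ of the arguments are divisible by $h$, so the right side is divisible by $h^{n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:congruence}]
Apply Theorem \ref{theorem:main} to all pairs $(\g_{j},\zeta)$ with $\Pi(\zeta)=0$, with $n=\deg\Pi$, and call the resulting knot $K'$. Let $K_{i}$ be the connected sum of $K$ and $i$ copies of $K'$. These knots have different genera.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ado}]
Fix $(\g,\ell)=(\g_{j},\ell_{j})$ and take $\tau=4\pi i/\ell$. We use standard properties of the ribbon category of finite dimensional weight modules over the unrolled quantum group \cite{gp}. Its projective objects are injective and form a tensor ideal. The reduction modulo $h$ of an integral module restricts to an object of this category, compatibly with the braiding and the twist. The Steinberg module $\mathrm{St}=V_{(\ell-1)\rho}$ restricts to a projective object. By Lusztig's tensor product theorem \cite{lus89}, every simple object $S$ with weights in $P$ is a subquotient of a restricted Weyl module $Y$.

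The projective cover of $S$ is a direct summand of $\mathrm{St}^{*}\otimes\mathrm{St}\otimes S$, which is a direct summand of $\mathrm{St}^{*}\otimes\mathrm{St}\otimes Y$. Hence the knot $J$ of Theorem \ref{theorem:invisible} acts as the identity on every projective object with weights in $P$.

Now let $K$ be as in the proof of Theorem \ref{theorem:main}, with $J_{i}=J$, and color it by a simple projective module. Since $L_{0}$ and $L_{i}$ have linking number zero, the strands through the $i$-th disc carry a projective object with weights in the root lattice. So replacing $J_{i}$ by the unknot does not change the invariant, and it turns $K$ into the unknot.
\end{proof}

It remains to prove Theorem \ref{theorem:invisible}. We first show that the invariant of a suitable cable of $K$ is governed, modulo $h$, by a single power series $u_{K}$ which is additive under connected sum. We then show that the truncations of these series generate a convex cone which is a linear space. So some non-trivial connected sum has trivial truncation, and $J$ will be a cable of it.

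From now on $\zeta$ is admissible. Put $t=e^{-\tau}=\zeta^{-2}$, a root of unity of order $d$. Fix an integer $M>1$ such that $e^{M\tau(w,w')/2}=1$ for all $w,w'\in P$. Then $d$ divides $M$. The letter $s$ will always denote an integer prime to $M$, and $p$ a positive power of $M$. Put
\[ \Delta(X)=\sum_{\sigma\in W}\sgn(\sigma)X^{(\rho-\sigma\rho,\rho)},\qquad c_{\sigma}(X)=\frac{\sgn(\sigma)X^{(\rho-\sigma\rho,\rho)}}{\Delta(X)}. \]
The exponents are integers between $0$ and $2(\rho,\rho)$, and the exponent $0$ occurs only for $\sigma=1$. So $\Delta\in\Z[X]$ is non-zero and has degree less than $\varphi(d)$. Therefore
\[ a(s\tau\rho)=e^{s\tau(\rho,\rho)}\Delta(t^{s})\neq0. \]

\begin{definition}
Let $\cG$ be the smallest class of knots which contains the unknot and is closed under connected sums and under the cabling operations $K\mapsto K_{p,s}$.
\end{definition}

The next lemma is an expansion of Melvin--Morton type. The computation is modeled on Rozansky's treatment of torus knots at $q=1$ \cite{roz}. For $\mathfrak{sl}_{2}$, two-variable expansions at roots of unity appear in \cite{hab,wil}. We write $\C[[x,h]]$ for the power series in $x\in\h$ and $h$.

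\begin{lemma}
\label{lemma:expansion}
Let $K\in\cG$.
\begin{enumerate}
\item There is a unique $\Phi_{K}\in\C[[x,h]]$ with $f_{K}(\rho+\mu)=\Phi_{K}(h\mu,h)$ for all $\mu\in MP$. It satisfies $\Phi_{K}(0,0)=a(\tau\rho)$.
\item For each $(p,s)$ there is $\Psi\in\C[[x,h]]$ such that, for all $\nu\in P$,
\[ f_{K_{p,s}}(\nu)=\sum_{\sigma\in W}\sgn(\sigma)\,q^{2s(\sigma\nu,\rho)}\,\Psi(h\sigma\nu,h),\qquad \Psi(x,0)=\frac{\Phi_{K}(px,0)}{a(s\tau\rho+spx)}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Uniqueness holds because a polynomial which vanishes on $MP$ is zero. For the unknot we have $\Phi_{U}=a(\tau\rho+h\rho+x)$, which is invertible, and for a connected sum we can take $\Phi_{K\#K'}=\Phi_{K}\Phi_{K'}/\Phi_{U}$. It remains to show that (1) for $K$ implies (2) for $K$, and (1) for $K_{p,s}$.

Since $M$ divides $p$, we have $q^{ps|w|^{2}}=e^{psh|w|^{2}/2}$ and $f_{K}(\rho+pw)=\Phi_{K}(phw,h)$ for $w\in P$. Put
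\[ H(w)=e^{psh|w|^{2}/2}\,\Phi_{K}(phw,h), \]
a power series in $h$ whose coefficients are polynomials in $w$. Let $\partial$ be the gradient in $y$, so that $H(\partial)\big(e^{(w,y)}g(y)\big)=e^{(w,y)}H(w+\partial)g(y)$. Theorem \ref{theorem:known} (3) gives
\[ f_{K_{p,s}}(\nu)=e^{-psh(|\nu|^{2}-|\rho|^{2})/2}\,H(\partial)\Big(\sum_{\sigma}\sgn(\sigma)\frac{e^{(\sigma\nu,y)}}{a(y)}\Big)\Big|_{y=s(\tau+h)\rho}. \]
As $1/a$ is holomorphic near $s\tau\rho$, we may differentiate each term separately. The factor $e^{psh|\nu|^{2}/2}$ of $H(\sigma\nu+\partial)$ cancels against the prefactor, and we obtain (2) with
\[ \Psi(x,h)=e^{psh|\rho|^{2}/2}\Big(e^{ps(x,\partial)+psh|\partial|^{2}/2}\,\Phi_{K}(px+ph\partial,h)\,\frac{1}{a}\Big)(s\tau\rho+sh\rho). \]
The value at $h=0$ follows from Taylor's formula. Taking $\nu=\rho+\mu$ with $\mu\in MP$, we get
\begin{equation}
\label{eqn:phi}
\Phi_{K_{p,s}}(x,h)=\sum_{\sigma}\sgn(\sigma)\,e^{s\tau(\sigma\rho,\rho)}\,e^{s(\sigma(x+h\rho),\rho)}\,\Psi(\sigma(x+h\rho),h).
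\end{equation}
Its value at $(0,0)$ is $a(s\tau\rho)\Psi(0,0)=a(\tau\rho)$.
\end{proof}

For $K\in\cG$ we define
\[ u_{K}(x)=\log\frac{\Phi_{K}(x,0)}{a(\tau\rho+x)}. \]
Then $u_{U}=0$ and $u_{K\#K'}=u_{K}+u_{K'}$. The main step of the proof is the following.

\begin{proposition}
\label{proposition:jet}
For every $k>0$ there is a non-trivial knot $K\in\cG$ such that $u_{K}$ has no terms of degree at most $k$.
\end{proposition}

This is not a formal consequence of additivity. The second coefficient of the Conway polynomial is also additive, but it is positive on every non-trivial knot in $\cG$. Such positivity will be excluded by Lemma \ref{lemma:i} below.

We first compute the effect of cabling. Let $\fm_{k}$ be the space of homogeneous polynomials of degree $k$ on $P\otimes\Q$ with coefficients in the field $\Q(t)$, and put $\fm=\prod_{k\geq1}\fm_{k}$. For $u\in\fm$ we write $u_{k}$, $u_{<k}$ and $u_{\leq k}$ for the parts of the indicated degrees, and we use the same subscripts for graded subspaces. We put $([n]u)(x)=u(nx)$. Define
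\[ (T_{s}g)(x)=\sum_{\sigma\in W}c_{\sigma}(t^{s})\,g(\sigma x),\qquad \Lambda_{s}(u)=\log T_{s}(e^{u}). \]
Since $T_{s}1=1$, the map $\Lambda_{s}$ sends $\fm$ to itself. It commutes with $[n]$, and
\[ \Lambda_{s}(u)_{k}=T_{s}u_{k}+N_{s,k}(u_{<k}), \]
where $N_{s,k}$ is a polynomial map over $\Q(t)$ with $N_{s,k}(0)=0$ and $N_{s,k}([n]v)=n^{k}N_{s,k}(v)$. These maps depend only on $s$ modulo $M$.

Let $D\in\fm_{1}$ be the linear form $D(x)=(x,\rho)$. Replacing $\sigma$ by $\sigma^{-1}$ in the definition of $a$, we see that
\[ b_{s}:=\log\frac{a(s\tau\rho+x)}{a(s\tau\rho)}=\Lambda_{s}(D). \]
So, if we put $\delta_{s}=b_{1}-[s]b_{s}$, formula (\ref{eqn:phi}) at $h=0$ becomes
\begin{equation}
\label{eqn:cable}
u_{K_{p,s}}=\Lambda_{s}\big(sD+[p](u_{K}+\delta_{s})\big)-b_{1}.
\end{equation}

Everything in (\ref{eqn:cable}) is generated by the single linear form $D$. Let $\fa_{1}\subset\fm_{1}$ be the smallest $\Q$-subspace which contains $D$ and is stable under all $T_{s}$. For $k>1$, let $\fa_{k}\subset\fm_{k}$ be the smallest $\Q$-subspace which contains all $N_{s,k}(\fa_{<k})$ and is stable under all $T_{s}$. Then $\fa=\prod_{k}\fa_{k}$ is stable under $\Lambda_{s}$ and $[n]$, so by (\ref{eqn:cable}) it contains $u_{K}$ for all $K\in\cG$. Put
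\[ B_{k}=\fa_{\leq k}\otimes_{\Q}\R, \]
a finite dimensional real vector space. By continuity, $N_{s,k}$ extends to a map $B_{k-1}\to B_{k}$. Each embedding $\gamma\colon\Q(t)\to\C$ induces an $\R$-linear map from $B_{k}$ to the complex polynomials on $\h$, again denoted by $\gamma$. These maps are jointly injective.

\begin{lemma}
\label{lemma:i}
For each embedding $\gamma$ there is a real linear combination $I_{\gamma}$ of the operators $T_{s}$ such that $\gamma(I_{\gamma}v)=i\,\gamma(v)$ for all $v\in B_{1}$.
\end{lemma}

\begin{proof}
Identify linear forms with vectors of $\h$. Then $\gamma$ carries $T_{s}$ to $T(\gamma(t)^{s})$, where $T(X)=\sum_{\sigma}c_{\sigma}(X)\sigma^{-1}$. As $s$ varies, $\gamma(t)^{s}$ runs through all primitive $d$-th roots of unity.

Let $w_{0}$ be the longest element of $W$, and let $\h^{+}$ be its $(-1)$-eigenspace. It is defined over $\Q$ and contains $\rho$. From $w_{0}\rho=-\rho$ we get
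\[ c_{w_{0}\sigma w_{0}}(X)=c_{\sigma}(X),\qquad c_{\sigma}(X^{-1})=c_{\sigma w_{0}}(X). \]
By the first identity $T(X)$ preserves $\h^{+}$, so $\gamma(B_{1})\subset\h^{+}$. By the second, $T(X^{-1})=w_{0}T(X)$, which equals $-T(X)$ on $\h^{+}$. Hence for a primitive $d$-th root of unity $\xi$ we have $T(\xi)=iR_{\xi}$ on $\h^{+}$, with $R_{\xi}$ a real matrix.

Now $\Delta(X)T(X)$ is a matrix polynomial of degree less than $\varphi(d)$ whose constant term is the identity. By Lagrange interpolation, $1=\sum_{\xi}\beta_{\xi}T(\xi)$ for some $\beta_{\xi}\in\C$. Restricting to $\h^{+}$ and taking real parts, we get $1=-\sum_{\xi}(\operatorname{Im}\beta_{\xi})R_{\xi}$. Thus $i=-\sum_{\xi}(\operatorname{Im}\beta_{\xi})T(\xi)$ on $\h^{+}$.
\end{proof}

Call a compactly supported probability measure $\pi$ on $B_{k}$ \emph{balanced} if
\[ \int G(\gamma(v))\,d\pi(v)=G(0) \]
for every embedding $\gamma$ and every holomorphic polynomial function $G$ on the target of $\gamma$. Taking $G$ linear, we see that a balanced measure has barycenter $0$. The image of a balanced measure under $T_{s}$ or $N_{s,k}$ is balanced, since these maps are polynomial over $\Q(t)$ and send $0$ to $0$.

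\begin{lemma}
\label{lemma:balanced}
Every point of $B_{k}$ lies in the support of a balanced measure on $B_{k}$.
\end{lemma}

\begin{proof}
Convolutions and real dilations of balanced measures are balanced. So the points with this property form a linear subspace of $B_{k}$, and it is stable under the $T_{s}$. For $k>1$ it contains $B_{k-1}$ and $N_{s,k}(B_{k-1})$ by induction, so it is all of $B_{k}$. For $k=1$ it suffices to show that it contains $D$.

Let $\gamma_{1},\ldots,\gamma_{l}$ be the embeddings, and let $\pi$ be the distribution of
\[ v=\exp(\theta_{1}I_{\gamma_{1}})\cdots\exp(\theta_{l}I_{\gamma_{l}})D\in B_{1}, \]
where the $\theta_{j}$ are independent and uniform in $[0,2\pi]$. Its support contains $D$. The map $\gamma_{j}$ carries each factor to a complex linear operator on $\h^{+}$, and by Lemma \ref{lemma:i} the $j$-th factor acts as the scalar $e^{i\theta_{j}}$. So $\gamma_{j}(v)$ is $e^{i\theta_{j}}$ times a vector which does not depend on $\theta_{j}$. Integrating over $\theta_{j}$ first, we find that the mean of $G(\gamma_{j}(v))$ is $G(0)$.
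\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:jet}]
The set $S_{k}=\{(u_{K})_{\leq k}\mid K\in\cG\}$ is an additive submonoid of $\fa_{\leq k}$. Let $\cC\subset B_{k}$ be the closed convex cone which it generates, and let $\cL=\cC\cap(-\cC)$. We show by induction on $k$ that $\cC=B_{k}$.

Note first what this implies. A dense convex subset of $B_{k}$ is all of $B_{k}$, and a rational vector in the real cone of a set of rational vectors is a non-negative rational combination of them. Hence
\begin{equation}
\label{eqn:multiple}
\text{every element of $\fa_{\leq k}$ has a positive integer multiple in $S_{k}$.}
\end{equation}
In particular, if $K_{0}$ is the torus knot $U_{M,M+1}$, there are $n>0$ and $K_{1}\in\cG$ with $(n\,u_{K_{0}}+u_{K_{1}})_{\leq k}=0$. The connected sum of $K_{1}$ and $n$ copies of $K_{0}$ is then the knot we want.

We now fix $k$ and assume (\ref{eqn:multiple}) for $k-1$, which is vacuous if $k=1$. We can then choose a basis of $\fa_{<k}$ whose elements and their negatives all lift to $S_{k}$. Let $\Gamma$ be the $\Z$-span of this basis. By adding up these lifts, we see that every $v\in\Gamma$ has a lift $\tilde v\in S_{k}$ with $\|\tilde v\|\leq C\|v\|$, for a fixed norm and a constant $C$.

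Divide (\ref{eqn:cable}) by $p^{k}$ and let $p\to\infty$. The terms of degree less than $k$ tend to zero, and we get
\begin{equation}
\label{eqn:limit}
\Lambda_{s}(u+\delta_{s})_{k}\in\cC\qquad\text{for all } u\in S_{k}.
\end{equation}

We claim that $\cC\cap(\fa_{k}\otimes\R)$ is stable under $T_{s}$. If $u\in S_{k}\cap\fa_{k}$, apply (\ref{eqn:limit}) to $nu$, divide by $n$ and let $n\to\infty$. This gives $T_{s}u\in\cC$. A general element $w$ of $\cC\cap(\fa_{k}\otimes\R)$ is a limit of vectors $r_{j}u^{j}$ with $r_{j}>0$ and $u^{j}\in S_{k}$. After replacing $u^{j}$ by a multiple, we may assume that $v^{j}=-(u^{j})_{<k}$ lies in $\Gamma$. Then $u^{j}+\tilde v^{j}\in S_{k}\cap\fa_{k}$. Since $r_{j}v^{j}\to0$, we have $r_{j}(u^{j}+\tilde v^{j})\to w$, and the claim follows. In particular $\cL\cap(\fa_{k}\otimes\R)$ is stable under all $T_{s}$.

Suppose that $k=1$. By (\ref{eqn:cable}), the linear part of $u_{U_{p,s}}$ is
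\[ s\,(T_{s}D-p\,T_{s}^{2}D)+p\,T_{s}T_{1}D-T_{1}D. \]
Letting $s\to\pm\infty$ within its class modulo $M$, we get $T_{s}D-p\,T_{s}^{2}D\in\cL$. Comparing $p=M$ and $p=M^{2}$ gives $T_{s}D\in\cL$. So $\cL$ contains the image of $D$ under every non-empty word in the $T_{s}$. By Lemma \ref{lemma:i}, the product $\prod_{\gamma}(1+I_{\gamma}^{2})$ vanishes on $B_{1}$, so $D$ is a linear combination of these images. Hence $\cL=B_{1}$.

Suppose that $k>1$, and let $v\in\fa_{<k}$. For all sufficiently divisible $n$ we have $[n]v\in\Gamma$, and its lift $u$ has norm $O(n^{k-1})$. Thus
\[ n^{-k}\Lambda_{s}(u+\delta_{s})_{k}=n^{-k}\,T_{s}(u+\delta_{s})_{k}+N_{s,k}\big(v+[1/n](\delta_{s})_{<k}\big)\longrightarrow N_{s,k}(v) \]
as $n\to\infty$. By (\ref{eqn:limit}) and continuity, $N_{s,k}(B_{k-1})\subset\cC$.

Now let $v\in B_{k-1}$, and choose by Lemma \ref{lemma:balanced} a balanced measure on $B_{k-1}$ whose support contains $v$. Its image under $N_{s,k}$ is supported in $\cC$ and has barycenter $0$. So every linear functional which is non-negative on $\cC$ vanishes on the support of this image, and therefore $N_{s,k}(v)\in\cL$. By the claim above and the definition of $\fa_{k}$, it follows that $\fa_{k}\otimes\R\subset\cL$. Since $\cC$ projects onto $B_{k-1}$, we conclude that $\cC=B_{k}$.
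\end{proof}

To pass from eigenvalues to operators we need one more lemma. Let $\fj\subset\C[P]$ be the ideal generated by $e^{\beta}-1$ for $\beta\in MP$. It is the ideal of a finite $W$-stable subset $Z$ of the torus $\operatorname{Hom}(P,\C^{*})$, and $\fj^{e}$ consists of the functions which vanish to order at least $e$ along $Z$.

\begin{lemma}
\label{lemma:ideal}
There is $e>0$ such that $\Omega_{R}\equiv0\bmod h$ on every integral module, for all $R\in\fj^{e}\cap\C[P]^{W}$.
\end{lemma}

\begin{proof}
Let $\mathfrak{i}$ be the ideal of those $R\in\C[P]^{W}$ for which $\Omega_{R}\equiv0\bmod h$ on every integral module. In Theorem \ref{theorem:known} (1), the terms with $n\geq d$ vanish modulo $h$, so the product over the roots reduces to a finite sum $\sum_{b}F_{b}\otimes E_{b}$. By Theorem \ref{theorem:known} (2), each $\Omega_{R}$ is therefore, modulo $h$, a linear combination of operators $E_{b}F_{b'}K_{w}$ with $w\in P$. Here $K_{w}$ acts on weight $\mu$ by $q^{(w,\mu)}$, and the coefficients do not depend on the module. Modulo $h$, the operator $K_{w}$ depends only on the class of $w$ in $P/MP$. Hence $\mathfrak{i}$ has finite codimension.

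Put $\fj_{0}=\fj\cap\C[P]^{W}$. If $R\in\fj_{0}$, all eigenvalues $R(\nu)$ of $\Omega_{R}$ lie in $hA$, so $\Omega_{R}$ is nilpotent modulo $h$ on each integral module. The finite dimensional algebra $\C[P]^{W}/\mathfrak{i}$ acts faithfully on a finite sum of reductions of integral modules. So $\fj_{0}^{c}\subset\mathfrak{i}$ for some $c$.

Since $Z$ is $W$-stable, it is the zero set of $\fj_{0}$. Thus $\fj^{e}\subset\fj_{0}^{c}\,\C[P]$ for some $e$. Averaging over $W$ gives $\fj^{e}\cap\C[P]^{W}\subset\fj_{0}^{c}\subset\mathfrak{i}$.
\end{proof}

We can now construct the knot $J$.

\begin{proof}[Proof of Theorem \ref{theorem:invisible}]
Let $r$ be the number of positive roots, let $e$ be as in Lemma \ref{lemma:ideal}, and put $k=e+r$. Take $K$ as in Proposition \ref{proposition:jet}, and put $J=K_{M,1}$. As a cable of a non-trivial knot, $J$ is non-trivial. By Lemma \ref{lemma:expansion} (2),
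\[ f_{J}(\nu)=\sum_{\sigma}\sgn(\sigma)\,q^{2(\sigma\nu,\rho)}\,\Psi(h\sigma\nu,h),\qquad \Psi(x,0)=e^{u_{K}(Mx)}, \]
so $\Psi(x,0)-1$ has no terms of degree at most $k$.

Let $\omega_{i}$ be the fundamental weights. The functions $e^{M(\omega_{i},x)}-1$ form a system of formal coordinates at $x=0$. For $n>r$, expand $\Psi$ in these coordinates with coefficients in $A$, discard the terms of degree at least $n$, and replace $e^{M(\omega_{i},x)}$ by $e^{M\omega_{i}}\in A[P]$. Since $q^{2(M\omega_{i},\nu)}=e^{M(\omega_{i},h\nu)}$, the resulting element $G_{n}\in A[P]$ satisfies
\[ G_{n}(\nu)\equiv\Psi(h\nu,h)\mod h^{n}\quad(\nu\in P),\qquad \overline{G}_{n}-1\in\fj^{k}, \]
where the bar denotes reduction modulo $h$. Put
\[ R_{n}=\frac{\sum_{\sigma}\sgn(\sigma)\,\sigma(e^{\rho}G_{n})}{\sum_{\sigma}\sgn(\sigma)\,e^{\sigma\rho}}\in A[P]^{W}. \]

The denominator is $e^{\rho}\prod_{\alpha>0}(1-e^{-\alpha})$, so it vanishes to order at most $r$ at each point of $Z$. As $\fj$ is $W$-stable, we get $\overline{R}_{n}-1\in\fj^{k-r}=\fj^{e}$. By Lemma \ref{lemma:ideal},
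\begin{equation}
\label{eqn:one}
\Omega_{R_{n}}\equiv1\mod h
\end{equation}
on every integral module, for every $n>r$.

On the other hand, let $\nu=\lambda+\rho$ with $\lambda$ dominant. The numerator of $R_{n}$, evaluated at $\nu$, is congruent to $f_{J}(\nu)$ modulo $h^{n}$. The denominator evaluates to $f_{U}(\nu)=\prod_{\alpha>0}(q^{(\alpha,\nu)}-q^{-(\alpha,\nu)})$, which has order at most $r$ in $h$. Hence
\[ Q^{V_{\lambda}}(J)\equiv R_{n}(\lambda+\rho)\mod h^{n-r}. \]

Finally, fix an integral module $X$. Over $\C((h))$ it has finitely many isotypic components, and there is $c$ such that $h^{c}$ times each isotypic projection preserves $X$. The operator $z_{J}-\Omega_{R_{n}}$ acts on each component by a scalar in $h^{n-r}A$. So for $n>r+c$ we have $z_{J}\equiv\Omega_{R_{n}}\bmod h$ on $X$. Together with (\ref{eqn:one}), this gives $z_{J}\equiv1\bmod h$ on $X$.
\end{proof}

\begin{thebibliography}{BBB}

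\bibitem[ADO]{ado} Y. Akutsu, T. Deguchi and T. Ohtsuki, \emph{Invariants of colored links}, J. Knot Theory Ramifications \textbf{1} (1992), 161--184.

\bibitem[BBB]{bbb} V. Bharathram, J. Birman and T. Brendle, \emph{The Burau representation of the braid group is faithful for $n=4$}, arXiv:2607.05283.

\bibitem[Bi]{big} S. Bigelow, \emph{Does the Jones polynomial detect the unknot?}, J. Knot Theory Ramifications \textbf{11} (2002), 493--505.

\bibitem[GP]{gp} N. Geer and B. Patureau-Mirand, \emph{The trace on projective representations of quantum groups}, Lett. Math. Phys. \textbf{108} (2018), 117--140.

\bibitem[Ha]{hab} K. Habiro, \emph{A unified Witten--Reshetikhin--Turaev invariant for integral homology spheres}, Invent. Math. \textbf{171} (2008), 1--81.

\bibitem[It]{ito} T. Ito, \emph{A kernel of a braid group representation yields a knot with trivial knot polynomials}, arXiv:1402.2028.

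\bibitem[Ja]{jan} J. C. Jantzen, \emph{Lectures on quantum groups}, Grad. Stud. Math. \textbf{6}, Amer. Math. Soc., 1996.

\bibitem[Ka]{kas} R. Kashaev, \emph{The hyperbolic volume of knots from the quantum dilogarithm}, Lett. Math. Phys. \textbf{39} (1997), 269--275.

\bibitem[Le]{le} T. T. Q. Le, \emph{Integrality and symmetry of quantum link invariants}, Duke Math. J. \textbf{102} (2000), 273--306.

\bibitem[LV]{lv} D. L\'opez Neumann and R. van der Veen, \emph{Genus bounds from unrolled quantum groups at roots of unity}, arXiv:2312.02070.

\bibitem[Lu1]{lus89} G. Lusztig, \emph{Modular representations and quantum groups}, Contemp. Math. \textbf{82} (1989), 59--77.

\bibitem[Lu2]{lus} G. Lusztig, \emph{Introduction to quantum groups}, Progr. Math. \textbf{110}, Birkh\"auser, 1993.

\bibitem[Mi]{mil} J. Milnor, \emph{Link groups}, Ann. of Math. \textbf{59} (1954), 177--195.

\bibitem[MM]{mm} H. Murakami and J. Murakami, \emph{The colored Jones polynomials and the simplicial volume of a knot}, Acta Math. \textbf{186} (2001), 85--104.

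\bibitem[Oh]{ohy} Y. Ohyama, \emph{A new numerical invariant of knots induced from their regular diagrams}, Topology Appl. \textbf{37} (1990), 249--255.

\bibitem[Pr]{prz} J. Przytycki, \emph{$t_{k}$ moves on links}, Contemp. Math. \textbf{78} (1988), 615--656.

\bibitem[RJ]{rj} M. Rosso and V. Jones, \emph{On the invariants of torus knots derived from quantum groups}, J. Knot Theory Ramifications \textbf{2} (1993), 97--112.

\bibitem[Ro]{roz} L. Rozansky, \emph{Higher order terms in the Melvin--Morton expansion of the colored Jones polynomial}, Comm. Math. Phys. \textbf{183} (1997), 291--306.

\bibitem[Wi]{wil} S. Willetts, \emph{A unification of the ADO and colored Jones polynomials of a knot}, arXiv:2003.09854.

\end{thebibliography}

\end{document}
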